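# Decoupling and moment inequalities for U-statistics of geometrically ergodic Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a decoupling inequality for U-statistics of any order of any geometrically ergodic Markov chain. The kernels are bounded, and may depend on the indices and take values in a Banach space. We deduce Markov chain versions of the inequalities of Arcones–Giné, Giné–Latała–Zinn and Adamczak. They have no logarithmic factors, depend explicitly on the mixing time, and allow a non-stationary start. The correction terms caused by dependence are necessary, and so is geometric ergodicity. As an application, we test a stationary density at Ingster's adaptive rate.

## 1. Previous results

Consider
$$U=\sum_{0\le i_1,\dots,i_d<n}h_{i_1\dots i_d}(X_{i_1},\dots,X_{i_d}).$$
This covers U-statistics, V-statistics, and their weighted and incomplete versions. The kernels are *canonical* for a law $\pi$ if integrating any one variable against $\pi$ gives the zero function. Hoeffding's decomposition reduces general kernels to canonical ones.

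For independent observations, the theory rests on de la Peña's decoupling inequality [5]. Its main results are the Hoeffding-type bound of Arcones and Giné [2], the Bernstein-type bound of Giné, Latała and Zinn for $d=2$ [9], and Adamczak's extension to all orders [1].

For Markov chains and general bounded kernels, the best exponential inequality I know of is due to Duchemin, De Castro and Lacour [6]. It is the basis of their applications in [7]. It requires $d=2$, uniform ergodicity, and a reverse Doeblin condition $P(x,\cdot)\le\delta\nu$. For a stationary chain it gives, with probability at least $1-\beta e^{-u}\log n$,
$$U-\mathbb EU\lesssim\log n\,\big[(C_n+A\sqrt n\log n)\sqrt u+(A+B_n\sqrt n)u+A\sqrt n\,u^{3/2}+A(u^2+\log n)\big].$$
Here $A$ bounds the kernels, $B_n,C_n$ are variance terms, and the constants depend on the chain. As the authors note, the coefficients of $u$ and $u^{3/2}$ are worse than in the independent case.

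Other results restrict the kernel or the conclusion.

- Shen, Han and Witten [18] treat all orders under geometric strong mixing, for one kernel with integrable Fourier transform, with logarithmic losses. See also [3, 11].
- Fort et al. [8] bound the variance for all orders.
- Dedecker and Gouëzel [4] prove a bounded-differences inequality for geometrically ergodic chains. For canonical $U$ it gives the scale $n^{d-1/2}$ rather than $n^{d/2}$.

## 2. New results

Unless stated otherwise, $C$ denotes a constant depending only on $d$, which may change from line to line.

### The chain

Let $P$ be a Markov kernel on a standard Borel space $E$, with invariant probability $\pi$. The chain starts from an arbitrary law $\lambda$. Write $\|\eta\|_V=\int V\,d|\eta|$. Our standing assumption is that, for some measurable $V:E\to[1,\infty)$ and some integer $\tau\ge1$,
$$\pi(V)\le2,\qquad \|P^\tau(x,\cdot)-\pi\|_V\le\tfrac12V(x)\quad(x\in E).\tag{1}$$
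For $V\equiv1$, this says that the usual mixing time $t_{\rm mix}(1/4)$ is at most $\tau$.

The chain is *geometrically ergodic* if $\|P^k(x,\cdot)-\pi\|_1\le c(x)r^k$ for some $r<1$, with $c(x)<\infty$ for $\pi$-a.e. $x$. Every such chain satisfies (1) on an absorbing set of full measure. Indeed, on such a set there is $V_0\ge1$ with $\pi(V_0)<\infty$ and $\|P^k(x,\cdot)-\pi\|_{V_0}\le c_0r_0^kV_0(x)$, where $r_0<1$ [17, Proposition 2.1]. Hölder's inequality gives $\|\eta\|_{V_0^\epsilon}\le\|\eta\|_{V_0}^\epsilon\|\eta\|_1^{1-\epsilon}$. So we can take $V=V_0^\epsilon$ with $\epsilon$ small, and then $\tau$ large.

Put $\Pi(x,\cdot)=\pi$ and $Q=P^\tau-\Pi$. Then $Q^k=P^{k\tau}-\Pi$ for $k\ge1$, and the variation kernel $|Q|$ satisfies $|Q|V\le V/2$. Consider the condition
$$\|Q^k\|_{L^2(\pi)\to L^2(\pi)}\le2\cdot2^{-k/2}\quad(k\ge0).\tag{2}$$
It follows from (1) in two main cases.

- If $V\equiv1$, interpolate between the bound $2$ on $L^1$ and the bound $2^{-k}$ on $L^\infty$.
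- If $P$ is reversible, then $\langle f,Q^{2k}f\rangle\le2\cdot4^{-k}\|f\|_\infty^2$ for bounded $f$. The spectral theorem gives $\|Q\|\le1/2$.

**When (2) holds, set $m=\pi$.** Otherwise set
$$m(dx)=V(x)\sum_{k\ge0}2^{k/2}(\pi|Q|^k)(dx).\tag{3}$$
In both cases $\pi\le m$ and $m(E)\le7$.

### The kernel

Let $\mathcal X=\{0,\dots,n-1\}\times E$, and regard $h$ as a bounded measurable function on $\mathcal X^d$. Write $h[\eta_1,\dots,\eta_d]$ for its integral against a product of signed measures. Thus $U=h[\nu,\dots,\nu]$, where $\nu=\sum_{i<n}\delta_{(i,X_i)}$.

Let $G$ be the set of pairs $(i_a,i_b)$, $a\ne b$, that occur in some $\mathbf i$ with $h_{\mathbf i}\not\equiv0$. Let $L=c_d\tau$, where $c_d$ is fixed in Section 3. Define
$$M=\tau^{-2}\sum_{(i,j)\in G}e^{-|i-j|/L},\qquad \kappa=\max(1,M/p^2),\qquad w_r=(p\tau)^r\kappa^{\lfloor r/2\rfloor}.$$
The number $M$ counts the pairs of nearby times that the kernel uses. Always $M\le Cn/\tau$. If all pairs in $G$ are at distance at least $L\log(n/\tau)$, then $M\le C$.

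Let $\nu^1,\dots,\nu^d$ be the measures $\nu$ of independent stationary copies of the chain. For a set $S$ of times, let $\nu^j_S$ be the restriction to $S\times E$. For $I\subset[d]=\{1,\dots,d\}$, put
$$\mathsf D_I(q)=\sup_{(z_j),(S_j)}\big\|h[(\delta_{z_j})_{j\notin I},(\nu^j_{S_j})_{j\in I}]\big\|_q .$$
The variables in $I$ are decoupled and the others are frozen. In particular $\mathsf D_\emptyset=\sup\|h\|$.

**Theorem 1 (decoupling).** *Assume (1). Let $h$ be bounded and canonical, with values in a separable Banach space. For every integer $p\ge1$,*
$$\|U\|_p\le C\,\mathsf D_{[d]}(p)+C\lambda(V)^{1/p}\sum_{I\subsetneq[d]}w_{d-|I|}\,\mathsf D_I(2p).$$

For real kernels we use the norms of [1]. Let $\bar m$ be counting measure times $m$ on $\mathcal X$. Let $\mathcal P(I)$ be the set of partitions of $I$. For $\mathcal J\in\mathcal P(I)$, put
$$\|h\|_{\mathcal J}=\sup_{z\in\mathcal X^{[d]\setminus I}}\ \sup\Big\{\Big|\int h(z,y)\prod_{J\in\mathcal J}f_J(y_J)\,\bar m^{\otimes I}(dy)\Big|:\ \|f_J\|_{L^2(\bar m^{\otimes J})}\le1\Big\}.$$
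The empty partition gives $A:=\sup|h|$.

**Theorem 2 (moments).** *Assume (1). Let $h$ be real, bounded and canonical. For every $p\ge2$,*
$$\|U\|_p\le C\lambda(V)^{1/p}\sum_{I\subset[d]}\ \sum_{\mathcal J\in\mathcal P(I)}w_{d-|I|}\,\tau^{|I|/2}p^{|\mathcal J|/2}\|h\|_{\mathcal J}.\tag{4}$$
*If $d$ is even, the same bound holds for $\|U-\mathbb EU\|_p$ with $w_d$ replaced by*
$$w_d'=w_{d-2}\,\tau^2\max(p^2,\sqrt{pM}).$$

When $\tau=1$ and $M\le p^2$, (4) has exactly the form of Adamczak's inequality for bounded kernels.

For $d=2$, let $B=\|h\|_{\{1\}}+\|h\|_{\{2\}}$. The norms for the two partitions of $\{1,2\}$ are the Hilbert–Schmidt and operator norms. By Markov's inequality, for $u\ge1$ and with probability at least $1-\lambda(V)e^{-u}$,
$$|U-\mathbb EU|\le C\big[\tau\|h\|_{\rm HS}\sqrt u+\tau\|h\|_{\rm op}u+\tau^{3/2}Bu^{3/2}+\tau^2Au^2+\tau^2A\sqrt{Mu}\big].\tag{5}$$
The first four terms are those of Giné–Latała–Zinn, scaled as for $n/\tau$ independent observations each repeated $\tau$ times. Section 7 shows that the fifth is necessary.

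One cannot take $m=\pi$ for all geometrically ergodic chains. By truncation, the case $d=1$ would then give the central limit theorem for every $f\in L^2(\pi)$, which is false [10].

**Theorem 3 (Arcones–Giné inequality and its converse).**

*(a) Assume (1). For real bounded canonical $h$ and $u\ge1$,*
$$\mathbb P\big(|U|>CA(n\tau u)^{d/2}\big)\le\lambda(V)e^{-u}.$$

*(b) Take any stationary Markov chain on $E$. Suppose there is $c_0$ such that $\mathbb P(|U|>c_0Anu)\le2e^{-u}$ for all $n$, all $u\ge1$ and all real bounded canonical kernels of order two. Then the chain is geometrically ergodic.*

The main idea is to cut time into random blocks on which independent copies of the chain can be exchanged. Exchanging copies with probability $t$ turns the decoupled statistic into a polynomial in $t$. Its leading coefficient is the main part of a symmetrized version of $U$.

The cutting is a several-copy variant of Nummelin splitting [16]. Extracting coefficients is a familiar device for polynomial chaos; see [13].

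## 3. Exchangeable blocks

Let $K=2d+2$, and let $a$ be the least integer with $6K^22^{-a}\le e^{-4}$. Put $\ell=a\tau$ and $L=(d+1)\ell$.

Give time $i$ the colour $\lfloor i/\ell\rfloor \bmod (d+1)$. Split $h$ into $(d+1)^d$ kernels according to the colours of $i_1,\dots,i_d$. Each of these is canonical and misses a colour, and none of $M$, $\mathsf D_I$, $\|h\|_{\mathcal J}$ increases. So we may assume that $h$ vanishes whenever one of its times has a fixed colour $c\in\{0,\dots,d\}$.

Put $s_j=c\ell+(j-1)L$ for $j\ge1$. The *segments* are $[0,s_1]$ and the intervals $[s_j+\ell,s_{j+1}]$. *Gap $j$* is the passage from $s_j$ to $s_j+\ell$. In this section and the next, all times lie in the finitely many segments that meet $[0,n)$.

Given variables $\xi_j\in\{0,1\}$, cut at the gaps with $\xi_j=1$. This groups consecutive segments into *blocks*. The block containing time $0$ is *initial*, and the others are *ordinary*.

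**Lemma 4.** *One can construct $\xi$ together with chains $X^0,\dots,X^d,\tilde X^0,\dots,\tilde X^d$, observed on the segments, so that:*

1. *The $K$ chains are independent, with kernel $P$. The chains $X^0,\tilde X^0$ start from $\lambda$, and the others from $\pi$.*
2. *Given $\xi$, their joint law is unchanged if we permute the chains on each ordinary block, using any permutation for each block.*
3. *For every set $S$ of gaps, $\mathbb P(\xi_j=0\text{ for all }j\in S)\le2\lambda(V)e^{-4|S|}$.*

*Proof.* For $\mathbf x\in E^K$ define
$$\beta_{\mathbf x}=\pi\wedge\bigwedge_kP^\ell(x_k,\cdot),\qquad R_1(\mathbf x,\cdot)=\beta_{\mathbf x}^{\otimes K},\qquad R_0=(P^\ell)^{\otimes K}-R_1.$$
These are nonnegative kernels, measurable because $E$ is standard Borel. Inside segments, run the $K$ chains with $P^{\otimes K}$. At gap $j$, starting from $\mathbf x$, give the event $\{\xi_j=e,\ \mathbf X_{s_j+\ell}\in d\mathbf y\}$ probability $R_e(\mathbf x,d\mathbf y)$. Summing over $e$ proves property 1.

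The kernels $P^{\otimes K}$ and $R_0$ are invariant when the same permutation is applied to their input and output. The kernel $R_1$ is invariant under any permutation of its input and, separately, any permutation of its output. For fixed $\xi$, the joint law is built from these kernels, with $R_1$ exactly at the boundaries between blocks. This proves property 2.

For property 3, put $W(\mathbf x)=K^{-1}\sum_kV(x_k)$ and $\eta=\sum_k|P^\ell(x_k,\cdot)-\pi|$. By (1), $\eta(V)\le K2^{-a}W(\mathbf x)$. Comparing densities gives $\pi-\beta_{\mathbf x}\le\eta$ and $P^\ell(x_k,\cdot)-\beta_{\mathbf x}\le\eta$. The $k$th marginal of $R_0(\mathbf x,\cdot)$ is therefore
$$P^\ell(x_k,\cdot)-\beta_{\mathbf x}(E)^{K-1}\beta_{\mathbf x}\le\eta+(K-1)\eta(E)\pi .$$
Hence $R_0W\le2K^22^{-a}W$. Also $(P^{k\tau})^{\otimes K}W\le3W$ for all $k\ge0$.

All gaps begin and end at multiples of $\tau$. Apply these two inequalities alternately, and use $W\ge1$. The probability in property 3 is then at most $(6K^22^{-a})^{|S|}\,\mathbb EW(\mathbf X_0)$, and $\mathbb EW(\mathbf X_0)\le2\lambda(V)$. ∎

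The chains need not be independent given $\xi$. We will use their independence only unconditionally.

## 4. Proof of Theorem 1

Let $\nu^j$ be the measure associated with $X^j$, and put
$$\alpha^j=\nu^0-\nu^j,\qquad Z=h[\alpha^1,\dots,\alpha^d].$$
As $h$ is canonical, $U=\mathbb E[Z\mid X^0]$. So it suffices to bound $Z$. A subscript on $\alpha^j$ or $\nu^j$ denotes restriction to a time or a block.

Fix $I\subset[d]$, put $J=[d]\setminus I$, and take times $\mathbf i=(i_j)_{j\in J}$. Let $\mathcal S$ be the set of ordinary blocks containing none of these times. Define
$$Y_{\mathbf i}=\sum_{(b_j)_{j\in I}\ \text{distinct in }\mathcal S}h\big[(\alpha^j_{i_j})_{j\in J},(\alpha^j_{b_j})_{j\in I}\big].$$
Let $\chi_{\mathbf i}$ be the indicator that no ordinary block contains $i_j$ for exactly one $j\in J$.

Classify each $d$-tuple of times by the set $I$ of coordinates that are alone in an ordinary block. This gives
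$$Z=\sum_{I\subset[d]}Z_I,\qquad Z_I=\sum_{\mathbf i=(i_j)_{j\in J}}\chi_{\mathbf i}Y_{\mathbf i}.\tag{6}$$

### Coordinates that are alone in their blocks

**Lemma 5.** *For every $q\ge1$, $\|Y_{\mathbf i}\|_q\le C\,\mathsf D_I(q)$.*

*Proof.* Let $F=h[(\alpha^j_{i_j})_{j\in J},(\nu^j)_{j\in I}]$. The arguments indexed by $J$ are differences of two point masses, and are independent of $(X^j)_{j\in I}$. Thus $\|F\|_q\le2^d\,\mathsf D_I(q)$. If $I=\emptyset$, we are done.

Otherwise let $0\le t\le1/d$. Independently on each block in $\mathcal S$, choose one of the following moves:

- for $j\in I$, exchange $X^0$ and $X^j$, each such move having probability $t$;
- do nothing, with probability $1-|I|t$.

Let $\Phi(t)$ be the average, over these choices, of the resulting value of $F$. Lemma 4(2) and Jensen's inequality give $\|\Phi(t)\|_q\le\|F\|_q$.

The moves leave the arguments indexed by $J$ unchanged. Expand $\nu^j=\sum_b\nu^j_b$ for $j\in I$. The average of the term indexed by $(b_j)_{j\in I}$ is a polynomial in $t$. Its degree is at most the number of distinct blocks of $\mathcal S$ among the $b_j$. If all $b_j$ are distinct and lie in $\mathcal S$, this average is
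$$h\big[(\alpha^j_{i_j})_{j\in J},(\nu^j_{b_j}+t\alpha^j_{b_j})_{j\in I}\big].$$
So $\Phi$ has degree at most $|I|$, and its coefficient of $t^{|I|}$ is $Y_{\mathbf i}$. By Lagrange interpolation, this coefficient is a fixed linear combination of $|I|+1$ values of $\Phi$ on $[0,1/d]$. ∎

### Coordinates that share blocks

Suppose $r=|J|\ge1$. Expanding a $p$th power of $Z_I$ produces arrays $\mathbf t$ of times indexed by $[p]\times J$. We need only *admissible* arrays, in which any two entries of the same row form a pair in $G$. In any other array, some row has $Y_{\mathbf i}=0$.

The blocks partition the positions of $\mathbf t$ into an initial class, possibly empty, and ordinary classes. Call this the *pattern* of $\mathbf t$. A pattern is *clustered* if no ordinary class meets a row in exactly one position. It has *type* $(k_1,k_2)$ if $k_1$ ordinary classes lie within one row and $k_2$ ordinary classes meet several rows.

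**Lemma 6.** *Summing over admissible arrays $\mathbf t$ and clustered patterns $\sigma$ of type $(k_1,k_2)$,*
$$\sum_{\sigma,\mathbf t}\mathbb P(\mathbf t\text{ has pattern }\sigma)^{1/2}\le\lambda(V)\,C^p(p\tau)^{pr}\Big(\frac M{p^2}\Big)^{k_1}\Big(\frac M{p^3}\Big)^{k_2}.$$

*Proof.* The *width* of an ordinary class is its largest time minus its smallest time. The width of a nonempty initial class is its largest time.

A class of width $v$ forces $\xi=0$ on at least $v/L-1$ gaps, which are determined by $\mathbf t$ and $\sigma$. If the pattern can occur, these sets of gaps are disjoint for different classes. By Lemma 4(3),
$$\mathbb P(\mathbf t\text{ has pattern }\sigma)^{1/2}\le\lambda(V)C^p\prod_{\text{classes}}e^{-2v/L}.$$

*Sum over times.* In an ordinary class with $s$ positions, choose two positions in the same row and call their times $t_1,t_2$. Then $(t_1,t_2)\in G$, and
$$e^{-2v/L}\le e^{-|t_1-t_2|/L}\prod_{k=3}^se^{-|t_k-t_1|/(sL)}.$$
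Summing over the times of this class gives at most $\tau^2M(3sL)^{s-2}\le M(3sL)^s$. In the same way, an initial class with $s$ positions gives at most $(3sL)^s$. It remains to prove
$$\sum_\sigma\prod_{\text{classes}}s^s\le C^pp^{\,pr-2k_1-3k_2}.\tag{7}$$

*Sum over patterns.* First fix the pattern within each row; there are at most $C^p$ choices. This fixes the number $s_0$ of initial positions. It divides the remaining positions into $e\le pr$ pieces, each of size between $2$ and $d$.

Suppose an ordinary class has $u$ pieces and $s$ positions. Then $u\le p$ and $2u\le s\le du$. Consequently
$$s^s\le d^su^uu^{s-u}\le C^s\,u!\,p^{\,s-u-\min(u,2)}.$$
Also $s_0^{s_0}\le(dp)^{s_0}$. The product in (7) is therefore at most
$$C^pp^{\,pr-e-k_1-2k_2}\prod_{\text{ordinary classes}}u!.$$

Put $k=k_1+k_2$. The sum of $\prod u!$ over all partitions of $e$ pieces into $k$ classes is the number of partitions into $k$ nonempty ordered lists. This number is $1$ if $e=k=0$, and otherwise
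$$\binom{e-1}{k-1}\frac{e!}{k!}\le2^e(dp)^{e-k}.$$
Multiplying the last two bounds proves (7). ∎

### Conclusion

Lemma 5 gives $\|Z_{[d]}\|_p\le C\,\mathsf D_{[d]}(p)$. For $I\ne[d]$, let $\mathbf t_1,\dots,\mathbf t_p$ be the rows of $\mathbf t$. By (6) and Hölder's inequality,
$$\mathbb E\|Z_I\|^p\le\sum_{\sigma\text{ clustered}}\ \sum_{\mathbf t\text{ admissible}}\mathbb P(\mathbf t\text{ has pattern }\sigma)^{1/2}\prod_{k=1}^p\|Y_{\mathbf t_k}\|_{2p}.$$
There are at most $C^p$ types, and each has $k_1+k_2\le p\lfloor r/2\rfloor$. Lemmas 5 and 6 now give
$$\|Z_I\|_p\le C\lambda(V)^{1/p}w_r\,\mathsf D_I(2p).\tag{8}$$
This proves Theorem 1. ∎

### The gain from centring

Let $h$ be real and let $d,p$ be even. Define $\tilde Z,\tilde Z_I,\tilde Y_{\mathbf i}$ from the second family of chains, using the same blocks. Then $U-\mathbb EU=\mathbb E[Z-\tilde Z\mid X^0]$. The terms with $I\ne\emptyset$ are bounded as above. We claim that
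$$\|Z_\emptyset-\tilde Z_\emptyset\|_p\le C\lambda(V)^{1/p}w_d'A.\tag{9}$$

Expand the $p$th power of $\sum_{\mathbf i}\chi_{\mathbf i}(Y_{\mathbf i}-\tilde Y_{\mathbf i})$ and condition on $\xi$. Suppose $d/2$ ordinary classes lie within a single row. They then exhaust that row, and no other row meets their blocks. Exchanging the two families of chains on these blocks reverses the sign of this row's factor and preserves all other factors. By Lemma 4(2), the term has conditional expectation zero.

The remaining patterns satisfy $k_1\le p(d/2-1)$ and $2k_1+4k_2\le pd$. Put $\kappa'=\max(1,\sqrt{M/p^3})$, so that $1\le\kappa'\le\kappa$. Then
$$(M/p^2)^{k_1}(M/p^3)^{k_2}\le\kappa^{k_1}(\kappa')^{pd/2-k_1}\le(\kappa^{d/2-1}\kappa')^p.$$
Since $|Y_{\mathbf i}-\tilde Y_{\mathbf i}|\le2^{d+1}A$ and $(p\tau)^d\kappa^{d/2-1}\kappa'=w_d'$, Lemma 6 proves (9).

## 5. Proof of Theorem 2

It remains to bound $\mathsf D_I$. Put $\rho=\bar m/\tau$. For a stationary chain write
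$$\mu(f)=\sum_{i<n}\big(f_i(X_i)-\pi f_i\big).$$
We first prove a Rosenthal inequality. The expansion below, and the use of interpolation under (2), follow Naor, Rao and Regev [15].

**Lemma 7.** *For bounded $f$ on $\mathcal X$ and even $p\ge2$,*
$$\|\mu(f)\|_p\le C\tau\big(\sqrt p\,\|f\|_{L^2(\rho)}+p\,\|f\|_{L^p(\rho)}\big).$$

*Proof.* Split the times into residue classes modulo $\tau$. By the inequalities of Minkowski and Hölder, it suffices to treat the chain with kernel $P^\tau$, that is, the case $\tau=1$. Since $\pi\le m$ and $m(E)\le7$, centring multiplies the norms by at most $4$. So assume $\pi f_i=0$.

For $k\ge2$ define
$$\Gamma_k=\sum_{i_1\le\dots\le i_k}\big|\pi\big(f_{i_1}Q^{g_1}f_{i_2}\cdots Q^{g_{k-1}}f_{i_k}\big)\big|,\qquad g_j=i_{j+1}-i_j.$$
Each operator acts on everything to its right, and $Q^0$ is the identity. We claim that
$$\Gamma_k\le C^k\|f\|_{L^k(\rho)}^k.\tag{10}$$

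Suppose first that (2) holds. The norm of $Q^g$ on $L^1$ and $L^\infty$ is at most $2$. By Riesz–Thorin, its norm on $L^{k/(k-j)}(\pi)$ is at most $2\cdot2^{-g\min(j,k-j)/k}$. By Hölder's inequality, each term of $\Gamma_k$ is at most
$$\prod_{j=1}^k\|f_{i_j}\|_{L^k(\pi)}\ \prod_{j=1}^{k-1}2\cdot2^{-g_j\min(j,k-j)/k}.$$
For fixed $g_j$, the first product sums over $i_1$ to at most $\|f\|_{L^k(\rho)}^k$. The second sums over the $g_j$ to at most
$$\prod_{j=1}^{k-1}\frac{4k^2}{j(k-j)}\le(4e^2)^k.$$

Suppose instead that $m$ is given by (3). Consider the measure
$$\pi(dx_1)\,|Q|^{g_1}(x_1,dx_2)\cdots|Q|^{g_{k-1}}(x_{k-1},dx_k).$$
Fix a coordinate. Let $s$ be the sum of the $g_j$ before it and $t$ the sum of those after it. Its marginal is at most $2^{-t}V\cdot\pi|Q|^s\le2^{-(s+t)/2}m$. By Hölder's inequality, each term of $\Gamma_k$ is at most $2^{-\sum g_j/2}\prod_j\|f_{i_j}\|_{L^k(m)}$. Summing as before proves (10) in this case too.

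Now expand $\mathbb E\mu(f)^p$ and order the indices, at the cost of a factor $p!$. Substitute $P^g=Q^g+\mathbf 1_{g\ge1}\Pi$. Each occurrence of $\Pi$ splits the expression into factors of the kind summed in $\Gamma_k$. Factors of size one vanish. The factors occupy disjoint, increasing time intervals, so their $r!$ orderings are distinct. Hence
$$\mathbb E\mu(f)^p\le p!\sum_{r\ge1}\frac1{r!}\sum_{\substack{k_1+\dots+k_r=p\\k_j\ge2}}\ \prod_j\Gamma_{k_j}.$$
Let $b=\sqrt p\|f\|_{L^2(\rho)}+p\|f\|_{L^p(\rho)}$. The inequality $\|f\|_{L^k(\rho)}^k\le p(b/p)^k$ holds for $k=2$ and $k=p$. By log-convexity it holds for all $k$ in between. Therefore
$$\mathbb E\mu(f)^p\le p!\,2^p(Cb/p)^p\sum_r\frac{p^r}{r!}\le(2eCb)^p.\qquad∎$$

Let $|\cdot|_{\mathcal J}$ denote the norms defined with $\rho$ in place of $\bar m$. Thus $|h|_{\mathcal J}=\tau^{-|I|/2}\|h\|_{\mathcal J}$ for $\mathcal J\in\mathcal P(I)$.

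We use Latała's theorem [14, Theorem 1]. Let $\gamma^1,\dots,\gamma^r$ be independent standard Gaussian functionals on a finite-dimensional subspace $\mathcal H$ of $L^2(\rho)$. Then, for $g\in\mathcal H^{\otimes r}$ and $p\ge2$,
$$\|g[\gamma^1,\dots,\gamma^r]\|_p\le C_r\sum_{\mathcal J\in\mathcal P([r])}p^{|\mathcal J|/2}|g|_{\mathcal J}.\tag{11}$$

**Lemma 8.** *Let $g$ be bounded on $\mathcal X^r$, where $1\le r\le d$. Let $\mu^1,\dots,\mu^r$ be independent copies of $\mu$. For even $p\ge2$,*
$$\|g[\mu^1,\dots,\mu^r]\|_p\le C\tau^r\sum_{I\subset[r]}\sum_{\mathcal J\in\mathcal P(I)}p^{\,r-|I|+|\mathcal J|/2}|g|_{\mathcal J}.$$

*Proof.* First let $g\in\mathcal H^{\otimes r}$, where $\mathcal H$ consists of the step functions of a finite partition of $\mathcal X$. Since $\|\gamma(f)\|_p\ge c\sqrt p\,\|f\|_{L^2(\rho)}$, Lemma 7 gives
$$\mathbb E|\mu(f)|^p\le(C\tau)^p\Big(\mathbb E|\gamma(f)|^p+p^p\int|f|^p\,d\rho\Big).$$
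Apply this in each variable in turn, using Fubini's theorem. Then apply (11) to the Gaussian variables. With $F_{\mathcal J}(z)=|g(z,\cdot)|_{\mathcal J}$ for $z\in\mathcal X^{[r]\setminus I}$, we obtain
$$\|g[\mu^1,\dots,\mu^r]\|_p\le C\tau^r\sum_{I,\mathcal J}p^{\,r-|I|+|\mathcal J|/2}\|F_{\mathcal J}\|_{L^p(\rho^{\otimes([r]\setminus I)})}.\tag{12}$$
Both sides are continuous in $g\in L^p(\rho^{\otimes r})$, because $\rho$ is finite, $\pi\le m$, and $F_{\mathcal J}(z)\le\|g(z,\cdot)\|_2$. Step functions are dense, so (12) holds for all bounded $g$.

For $I=[r]$ the terms already have the required form. For $I\ne[r]$, put $v=r-|I|+|\mathcal J|/2$. Since $\|F_{\mathcal J}\|_2\le\|g\|_2$,
$$p^v\|F_{\mathcal J}\|_p\le p^{2v/p}\,\|g\|_2^{2/p}\,(p^v|g|_{\mathcal J})^{1-2/p}\le C\big(\|g\|_2+p^v|g|_{\mathcal J}\big).$$
Finally, $\|g\|_2$ is the norm for the one-class partition of $[r]$. ∎

To prove Theorem 2, we may assume that $p$ is even. Replacing $p$ by an even integer in $[p,2p]$ increases the bound by at most a constant factor.

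Freezing variables and restricting times do not increase the partition norms. As $h$ is canonical, each $\nu^j$ in $\mathsf D_I$ may be replaced by $\mu^j$. Lemma 8 therefore gives
$$\mathsf D_I(2p)\le C\sum_{I'\subset I}\sum_{\mathcal J\in\mathcal P(I')}(p\tau)^{|I|-|I'|}\tau^{|I'|/2}p^{|\mathcal J|/2}\|h\|_{\mathcal J}.$$
Insert this in Theorem 1 and use $w_r(p\tau)^s\le w_{r+s}$. This proves (4).

For the centred bound, use (9) for $I=\emptyset$. The remaining contributions to the coefficient of $A$ are $w_{d-|I|}(p\tau)^{|I|}$ with $I\ne\emptyset$. For even $d$, each is at most $w_d'$. ∎

## 6. Proof of Theorem 3

**(a)** For $2\le p\le n/\tau$ we have $w_r\le C(pn\tau)^{r/2}$ and $\|h\|_{\mathcal J}\le(7n)^{|I|/2}A$. Theorem 2 gives
$$\|U\|_p\le C\lambda(V)^{1/p}A(pn\tau)^{d/2}.$$
For $p>n/\tau$ this follows from $|U|\le An^d$. Apply Markov's inequality with $p=\max(u,2)$.

**(b)** Let $b(k)=\int\|P^k(x,\cdot)-\pi\|_1\,\pi(dx)$, which is nonincreasing in $k$. It is the variation norm of $\pi(dx)P^k(x,dy)-\pi\otimes\pi$. This signed measure has zero marginals. So the canonical projection $g_k$ of its sign satisfies $|g_k|\le4$ and $\mathbb Eg_k(X_0,X_k)=b(k)$.

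Take $h_{ij}=\mathbf 1_{i<j}\,g_{j-i}$. The hypothesis gives $\binom n2b(n)\le\mathbb EU=O(n)$, so $b(n)\to0$. We can therefore choose $k$ such that
$$F=\{x:\|P^k(x,\cdot)-\pi\|_1\le1/2\}$$
has $\pi(F)\ge7/8$.

Next apply the hypothesis to $f\otimes f$, where $f=\mathbf 1_F-\pi(F)$, using only times divisible by $k$. It shows that at least $3j/4$ of the points $X_0,X_k,\dots,X_{(j-1)k}$ lie in $F$, except with probability exponentially small in $j$.

Run two stationary $P^k$-chains from independent starting points, and couple each transition maximally. Outside an exponentially unlikely event, both are in $F$ at $j/2$ or more of the first $j$ times. At each such time they merge at the next step with conditional probability at least $1/2$. Thus $b(jk)=O(e^{-cj})$ for some $c>0$. It follows that $\sum_je^{cj/2}\|P^{jk}(x,\cdot)-\pi\|_1<\infty$ for $\pi$-a.e. $x$. Since the distance to $\pi$ is nonincreasing in time, the chain is geometrically ergodic. ∎

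## 7. The correction terms are necessary

Let $\pi$ be uniform on $[0,1]$, and let $P=\theta\,\mathrm{Id}+(1-\theta)\Pi$ with $\theta^\tau=1/4$. This chain is reversible and satisfies (1) with $V\equiv1$. Start it from $\pi$, and let $\ell_1,\ell_2,\dots$ be the lengths of the constant runs in $X_0,\dots,X_{n-1}$. Put $N=n/\tau$, and let $2\le p\le N$ be an integer.

Take $h_{ij}(x,y)=\mathbf 1_{i<j}\mathbf 1_{x=y}\operatorname{sgn}(x-\frac12)$. This kernel is canonical, $A=1$, and all its other norms vanish. We have $U=\sum_b\varepsilon_b\binom{\ell_b}2$, with independent fair signs that are independent of the run lengths. Since $\mathbb P(\ell_1\ge p\tau)\ge4^{-p}$, we get $\|U\|_p\ge c\tau^2p^2$.

Now group the transitions into windows of length $2\tau$. Independently, with probability $3/16$, a window has a refresh in its first half and none in its second. Each such window starts a run longer than $\tau$. For $N\ge3$, there are thus at least $cN$ such runs with probability at least $c$. The standard bound $\|\sum_{b\le k}\varepsilon_b\|_p\ge c\min(k,\sqrt{pk})$ then gives $\|U\|_p\ge c\tau^2\sqrt{pN}$. For $N<3$ this follows from the previous paragraph. Altogether,
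$$\|U-\mathbb EU\|_p\ge c\,\tau^2\big(p^2+\sqrt{pN}\big).$$
This matches the last two terms of (5), simultaneously in $n$, $p$ and $\tau$.

For $d=2s$, take $h=\prod_{k\le s}\mathbf 1_{x_{2k-1}=x_{2k}}$ at all indices. Again only the norm $A$ is nonzero, and
$$\mathbb EU=\mathbb E\Big(\sum_b\ell_b^2\Big)^s\ge\Big(\sum_{i,j}\theta^{|i-j|}\Big)^s\ge(cn\tau)^s.$$
For $p^2\le N$ this is of the order of $w_d$. So the power of $\kappa$ in $w_d$ cannot be lowered.

## 8. Goodness of fit at Ingster's rate

Let $E=\mathbb R$, and let $\pi$ have density $f$. We test $f=f_0$, where $f,f_0\le R$. Assume (1) and (2) with a known $\tau$, and assume $\lambda(V)\le2$. For $V\equiv1$ this allows any start. The transition kernel is otherwise unknown.

For $D$ a power of two, let $g_D$ be the orthogonal projection of $g$ on a subspace of $L^2(\mathbb R)$ with projection kernel $k_D$. Assume
$$k_D(x,x)\le c_0D,\qquad \|g_D\|_\infty\le c_0\log(2D)\|g\|_\infty .$$
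The histogram, wavelet and trigonometric spaces of [7] have these properties. In this section, constants may also depend on $R$ and $c_0$.

Suppose $\|f-f_D\|_2\le R'D^{-s}$ for all $D$, with $s$ and $R'$ unknown. The separation rate obtained in [7] is $(\log n\log\log n/n)^{s/(2s+1)}$. We improve it by a power of $n$.

**Corollary 9.** *Let $N=n/\tau$. There is a test, independent of $s$ and $R'$, with level $O(1/\log N)$ and the following property. For all $s,R'>0$ and large $N$, it rejects with probability $1-O(1/\log N)$ whenever $f$ is as above and*
$$\|f-f_0\|_2\ge C(s,R')\Big(\frac{\sqrt{\log\log N}}N\Big)^{2s/(4s+1)}.$$

This is Ingster's optimal adaptive rate for $N$ independent observations [12].

*Proof.* Let $u=2\log\log N$ and $G=\{(i,j):|i-j|\ge L\log N\}$, with $L$ as for $d=2$. For large $N$ we have $|G|\ge n^2/2$ and $M\le C$. For dyadic $D\le N^2/u^3$, put
$$T_D=\frac1{|G|}\sum_{(i,j)\in G}\big[k_D(X_i,X_j)-f_0(X_i)-f_0(X_j)\big]+\|f_0\|_2^2 .$$
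Write $\Delta=\|f-f_0\|_2$, $b_D=\|f-f_D\|_2$ and $\psi=f_D-f_0$. Also write $\phi(x)=k_D(x,\cdot)-f_D$. Hoeffding's decomposition is
$$T_D=\Delta^2-b_D^2+\sum_ia_i\big(\psi(X_i)-\pi\psi\big)+\frac1{|G|}\sum_{(i,j)\in G}\langle\phi(X_i),\phi(X_j)\rangle,$$
where $0\le a_i\le4/n$.

The covariance operator of $\phi$ under $\pi$ has norm at most $R$ and trace at most $c_0D$. Also $\|\phi(x)\|_2^2\le4c_0D$. The kernel of the last sum therefore satisfies
$$\|h\|_{\rm HS}\le Cn\sqrt D,\quad\|h\|_{\rm op}\le Cn,\quad B\le C\sqrt{nD},\quad A\le CD.$$
By (4), with probability at least $1-2e^{-u}$, the quadratic term has absolute value at most
$$C\Big(\frac{\sqrt{uD}+u}N+\frac{u^{3/2}\sqrt D}{N^{3/2}}+\frac{u^2D}{N^2}\Big)\le C\,\frac{\sqrt{uD}+u}N .$$
By (4) with $d=1$, with the same probability, the linear term has absolute value at most
$$C\sqrt{u/N}\,(\Delta+b_D)+Cu\log(2D)/N.$$

There are $O(\log N)$ values of $D$. So, with probability $1-O(1/\log N)$, for all of them,
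$$|T_D-\Delta^2+b_D^2|\le\tfrac12(\Delta^2+b_D^2)+t_D,\qquad t_D:=C\,\frac{\sqrt{uD}+u\log(2D)}N .$$
Reject if $T_D>t_D$ for some $D$. On this event the test accepts when $\Delta=0$, and it rejects when $\Delta^2>3b_D^2+4t_D$ for some $D$. To finish, take $D\asymp(N/\sqrt u)^{2/(4s+1)}$, which is in the allowed range for large $N$. ∎
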